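\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{N,k}}

\title[Exclusion in a random environment]{A short proof of the mixing time bounds for the exclusion process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

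\begin{document}

\begin{abstract}
We study $k\le N/2$ exclusion particles on $\lint 1,N\rint$ which jump from $x$ to the right at rate $\omega_x$ and to the left at rate $1-\omega_x$. The environment $\omega$ is IID and uniformly elliptic, and $\rho_1:=(1-\omega_1)/\omega_1$ satisfies $\bbE[\log\rho_1]<0$. Lacoin and Yang bounded the mixing time of this process above and below by powers of $N$. We give a short, self-contained proof of both bounds, and improve them. For $k=N^{\beta+o(1)}$ we obtain, with high probability,
\[
N^{\max\left(1,\frac1\lambda,\beta+\frac1{2\lambda}\right)+o(1)}\le \tmix\le N^{1+2\beta+2\max\left(1,\frac1\lambda\right)+o(1)},
\]
where $\lambda$ is the positive root of $\bbE[\rho_1^\lambda]=1$, or $\infty$ if there is none. The upper bound comes from a Poincar\'e inequality valid in every elliptic environment. The lower bound comes from counting discrepancies with a stationary process placed inside a trap.
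\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The time that the exclusion process on a segment needs to reach equilibrium is well understood when the jump rates are constant. When they vary randomly from site to site, the segment contains \emph{traps}, that is, stretches on which the drift opposes the overall direction of motion. The deepest traps have a height of order $\log N$, and they can change the exponent of the mixing time.

Lacoin and Yang \cite{LY} proved that, in a transient environment, the mixing time is nevertheless at most polynomial in $N$. They also bounded it from below by three quantities:
\begin{itemize}
\item[$(i)$] the length $N$ of the segment;
\item[$(ii)$] the time $e^{H}$ that one particle needs to leave a trap of height $H$;
\item[$(iii)$] the time $ke^{H/2}$ that $k$ particles need to flow through that trap.
\end{itemize}
The purpose of this note is to prove these results with much less machinery.

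\subsection{The two main steps}
In \cite{LY}, the upper bound is obtained by steering the particles through windows of logarithmic length. This relies on the Peres--Winkler censoring inequality \cite{PW}, on an extension of it in which particles are pushed back, and on two nested inductions. We instead bound the spectral gap of the whole system at once. The observation behind this is that a particle can be carried over any distance, through any arrangement of the other particles, at the cost of only \emph{two} ascents of the potential.

For the bound $(iii)$, the argument of \cite{LY} goes through a boundary driven process, the subadditive ergodic theorem, a renewal comparison and a hitting time estimate. We instead run a stationary process in the trap, with the same clocks as the original one. The flow is then controlled by the number of discrepancies between the two, which can grow only at the two ends of the trap.

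\section{Model and results}

\subsection{The environment}
Let $(\omega_x)_{x\in\bbZ}$ be IID with law $\bbP$, and set $\rho_x:=(1-\omega_x)/\omega_x$. We assume that, for some $\alpha\in(0,1/2)$,
\begin{equation}\label{hyp}
\bbP\big[\omega_1\in[\alpha,1-\alpha]\big]=1\qquad\text{and}\qquad\bbE[\log\rho_1]<0 .
\end{equation}
We set
\[
L:=\log\frac{1-\alpha}{\alpha},\qquad F(u):=\log\bbE[\rho_1^u],\qquad \lambda:=\inf\{u>0: F(u)\ge0\}\in(0,\infty],
\]
with $1/\infty=0$. The function $F$ is negative on $(0,\lambda)$, and $F(\lambda)=0$ when $\lambda<\infty$. The \emph{potential} is defined by $V(1):=0$ and $V(x+1)-V(x):=\log\frac{1-\omega_{x+1}}{\omega_x}$. Under \eqref{hyp} we have $|\log\rho_x|\le L$ and $|V(x+1)-V(x)|\le L$, and for $x\le y$
\begin{equation}\label{Vsum}
\Big|V(y)-V(x)-\sum_{z=x+1}^{y}\log\rho_z\Big|=\Big|\log\frac{\omega_y}{\omega_x}\Big|\le L .
\end{equation}

\subsection{The exclusion process}
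Let $I\subset\lint1,N\rint$ be a segment and $0\le m\le|I|$. A configuration is an element $\xi\in\{0,1\}^I$ with $m$ ones, which represent particles. A particle at $x$ jumps to $x+1$ at rate $\omega_x$ and to $x-1$ at rate $1-\omega_x$, provided that the target is an empty site of $I$. This chain is irreducible, and it is reversible for the probability measure
\[
\pi_{I,m}(\xi)\propto\exp\Big(-\sum_{x\in I}V(x)\xi(x)\Big).
\]
Our main object is the case $I=\lint1,N\rint$, $m=k$. We denote this process by $(\sigma_t)_{t\ge0}$, its law by $\bP$, its semigroup by $P_t$ and its equilibrium by $\pi$. The mixing time is
\[
\tmix:=\inf\Big\{t\ge0:\ \max_\xi\|P_t(\xi,\cdot)-\pi\|_{\mathrm{TV}}\le1/4\Big\}.
\]
Let $\xi^{x,y}$ be $\xi$ with the values at $x$ and $y$ exchanged, and write $\nabla_{x,y}f(\xi):=f(\xi^{x,y})-f(\xi)$. The Dirichlet form and the spectral gap are
\[
\cE(f):=\sum_{w=1}^{N-1}\ \sum_{\xi:\,\xi(w)=1,\,\xi(w+1)=0}\pi(\xi)\,\omega_w\big(\nabla_{w,w+1}f(\xi)\big)^2,
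\qquad \gap:=\min_{f\text{ nonconstant}}\frac{\cE(f)}{\Var_\pi(f)} .
\]
Besides elementary probability, the only result that we quote is the standard $L^2$ bound for finite reversible chains (see \cite[Chapters 12 and 20]{LP}):
\begin{equation}\label{L2}
2\|P_t(\xi,\cdot)-\pi\|_{\mathrm{TV}}\le\|P_t(\xi,\cdot)/\pi-1\|_{L^2(\pi)}\le\pi(\xi)^{-1/2}e^{-t\,\gap}.
\end{equation}

\subsection{Results}

\subsubsection{Bounds in a fixed environment}
With $n:=\lfloor N/8\rfloor$, we define
\begin{equation}\label{defs}
H:=\max_{n<x\le y\le2n}\big(V(y)-V(x)\big),\qquad
R:=\sum_{1\le x\le y\le N}e^{V(y)-V(x)},\qquad
R':=\sum_{\substack{1\le x\le N/4\\ N/2<y\le N}}e^{V(y)-V(x)} .
\end{equation}
Thus $H$ is the height of the deepest trap in $\lint n+1,2n\rint$. The sum $R$ is comparable to the mean time that a single particle takes to cross the segment. When $R'$ is small, the particles sit on the right at equilibrium.

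\begin{proposition}\label{p:lower}
If $N\ge8$ and $R'\le1/4$, then for all $k\in\lint1,N/2\rint$
\[
\tmix\ge\frac1{32}\max\big\{N,\ e^{H},\ ke^{H/2}\big\}.
\]
\end{proposition}

\begin{proposition}\label{p:upper}
If $\omega_x\in[\alpha,1-\alpha]$ for all $x$, then for all $N\ge2$ and $k\in\lint1,N-1\rint$
\[
\gap\ge\frac{\alpha}{kR^2}\qquad\text{and}\qquad\tmix\le\alpha^{-2}k^2NR^2 .
\]
\end{proposition}

\subsubsection{Bounds in a random environment}
We write w.h.p.\ for ``with $\bbP$-probability tending to one as $N\to\infty$''.

\begin{theorem}\label{t:upper}
Assume \eqref{hyp} and let $\varepsilon>0$. Then w.h.p., simultaneously for all $k\in\lint1,N/2\rint$,
\[
\tmix\le k^2N^{1+2\max(1,1/\lambda)+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{t:lower}
Assume \eqref{hyp} and let $(\delta_N)$ be a positive sequence tending to zero. Then w.h.p., simultaneously for all $k\in\lint1,N/2\rint$,
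\[
\tmix\ge\frac1{32}\max\Big\{N,\ (\delta_NN)^{\frac1\lambda},\ k(\delta_NN)^{\frac1{2\lambda}}\Big\}.
\]
\end{theorem}

\subsection{Related work}

\subsubsection{Mixing times}
For constant rates we refer to \cite{Wil,Lac} in the symmetric case and to \cite{BBHM,LL} in the biased case. In a transient random environment, Gantert and Kochler \cite{GK} treated a single particle. Schmid \cite{Sch} treated a positive density of particles in the ballistic regime, and introduced the idea of bounding the mixing time through the flow across a slow stretch. The order $e^{-H/2}$ of the current through a half-filled trap was predicted by Juh\'asz, Santen and Igl\'oi \cite{JSI}. The closest work is \cite{LY}, to which the three lower bounds are due.

\subsubsection{Origin of the tools}
Comparing nearest-neighbour exclusion with a dynamics of long jumps goes back to \cite{Qua,DSC}. Lemma \ref{l:poincare} is not new. It is a special case of an inequality of Hermon and Salez \cite{HS} for measures with the stochastic covering property, and we reproduce their induction, which descends from the method of Lu and Yau \cite{LuY}. See also \cite{Cap} for bounded potentials.

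The swap estimate of Lemma \ref{l:equil}, the use of the dynamics to build the coupling of Lemma \ref{l:nested}, and the path of Lemma \ref{l:path} all appear in \cite{LY}. There the path is given an energy cost proportional to the length of the segment, which leads to an exponentially small bound on the gap. The exact formula \eqref{energy} is what makes the bound polynomial here.

The monotonicity \eqref{contract} is the classical property of the basic coupling \cite{Lig}, and Section \ref{s:first} contains a standard bottleneck argument. Sharper forms of \eqref{Htail} are known in queueing theory \cite{Igl}, where martingale arguments like ours are also customary.

\subsection{Comparison with the theorems of Lacoin and Yang}
The main results of \cite{LY} are Theorems 2.4 and 2.5 in the numbering of its 2021 arXiv version, where $\lambda<\infty$. Both follow from the statements above.

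\subsubsection{The upper bound}
Let $u_0\in(0,\lambda)$ be the minimizer of $F$ and set $K:=(3u_0+2)/|F(u_0)|$. Their Theorem 2.4 states that w.h.p.
\begin{equation}\label{LYub}
\tmix\le80\,\alpha^{-1}kN\,(K\log N)^4\,N^{K(2L+4\log4-3\log3)} .
\end{equation}
Since $\rho_1\ge e^{-L}$, we have $|F(u_0)|\le u_0L$. The last exponent in \eqref{LYub} is therefore at least $2KL\ge6+4/u_0\ge6+4/\lambda$. Theorem \ref{t:upper} with $\varepsilon=1$ gives $\tmix\le kN\cdot N^{4+2/\lambda}$, which implies \eqref{LYub} for large $N$.

\subsubsection{The lower bound}
Their Theorem 2.5 states that, for some $c>0$, w.h.p.
\[
\tmix\ge c\max\Big\{N,\ N^{\frac1\lambda}(\log N)^{-\frac2\lambda},\ kN^{\frac1{2\lambda}}(\log N)^{-2(1+\frac1\lambda)}\Big\}.
\]
This follows from Theorem \ref{t:lower} with $\delta_N=(\log N)^{-2}$. It is conjectured in \cite{LY} that the exponent of this lower bound is the true one. We do not settle that conjecture.

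\subsection*{Organization}
Section \ref{s:prelim} contains the coupling and the estimates on the equilibrium and on the potential. Proposition \ref{p:lower} and Theorem \ref{t:lower} are proved in Section \ref{s:lower}. Proposition \ref{p:upper} and Theorem \ref{t:upper} are proved in Section \ref{s:upper}.

\subsection*{Notation}
We write $\lint a,b\rint:=[a,b]\cap\bbZ$ and $s_+:=\max(s,0)$, and $\mathbf 1_x$ is the indicator function of the site $x$. The position of the leftmost particle of $\xi$ is denoted by $\ell(\xi)$. The configuration with particles at $1,\dots,k$ is denoted by $\xi_{\min}$.

\section{Technical preliminaries}\label{s:prelim}

\subsection{Graphical construction}
Each edge $\{x,x+1\}$ carries a right clock and a left clock. These are independent Poisson processes of rates $\omega_x$ and $1-\omega_{x+1}$. When the right clock rings, the values $\xi(x),\xi(x+1)$ are sorted in increasing order, and when the left clock rings they are sorted in decreasing order. The exclusion process on a segment $I$ is obtained by using the clocks of the edges contained in $I$.

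If the same ring of the edge $e$ is applied to two configurations $\xi$ and $\eta$, then
\begin{equation}\label{contract}
\sum_{z\in e}\big(\xi(z)-\eta(z)\big)_+\quad\text{does not increase.}
\end{equation}
Indeed, this sum is always at least $\big(\sum_{z\in e}(\xi(z)-\eta(z))\big)_+$, a quantity that the ring does not change. Equality holds after the ring, because both pairs are then sorted in the same direction.

\subsection{Equilibrium estimates}

\begin{lemma}\label{l:nested}
For $1\le m\le|I|$, there is a coupling of $\pi_{I,m-1}$ and $\pi_{I,m}$ under which the second configuration is the first one plus one particle.
\end{lemma}

\begin{proof}
Run the processes with $m-1$ and $m$ particles with the same clocks. By \eqref{contract}, the finite set of pairs $(\xi,\eta)$ with $\xi(z)\le\eta(z)$ for all $z$ is closed under the joint dynamics, so it carries an invariant probability measure. The marginals of this measure are invariant, hence equal to $\pi_{I,m-1}$ and $\pi_{I,m}$.
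\end{proof}

\begin{lemma}\label{l:equil}
For $k\in\lint1,N/2\rint$ we have $\pi(\ell\le N/4)\le R'$.
\end{lemma}

\begin{proof}
If some $x\le N/4$ is occupied, then some $y>N/2$ is empty, since there are at least $k$ sites to the right of $N/2$. When $\xi(x)=1$ and $\xi(y)=0$ we have $\pi(\xi)=e^{V(y)-V(x)}\pi(\xi^{x,y})$. As $\xi\mapsto\xi^{x,y}$ is injective, this gives $\pi(\xi(x)=1,\xi(y)=0)\le e^{V(y)-V(x)}$. It remains to sum over $x$ and $y$.
\end{proof}

\subsection{Estimates on the potential}

\begin{lemma}\label{l:env}
Assume \eqref{hyp} and let $0<u<\min(1,\lambda)$. There is a constant $C$, depending only on $u$, $\alpha$ and $\bbP$, such that for all $N\ge16$
\begin{equation}\label{Rmom}
\bbE[R^u]\le CN,\qquad\bbE[(R')^u]\le CN^2e^{-|F(u)|N/4},
\end{equation}
and, if $\lambda<\infty$, for all $h\in\bbR$
\begin{equation}\label{Htail}
\bbP[H<h]\le Ce^{\lambda h}/N .
\end{equation}
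\end{lemma}

\begin{proof}
By \eqref{Vsum}, $\bbE[e^{u(V(y)-V(x))}]\le e^{uL-|F(u)|(y-x)}$ for $x\le y$. Since $s\mapsto s^u$ is subadditive, summing over $x$ and $y$ gives \eqref{Rmom}.

For \eqref{Htail} we may assume that $h>0$, because $H\ge0$. For $y>n$ set
\[
W_y:=\max_{n<x\le y}\sum_{z=x+1}^y\log\rho_z,\qquad\text{so that}\quad W_{n+1}=0,\quad W_{y+1}=(W_y+\log\rho_{y+1})_+ .
\]
Let $b:=\lambda e^{-\lambda L}$. The function $g(w):=e^{\lambda w}-bw$ is increasing on $[-L,\infty)$, so $g(W_{y+1})\ge g(W_y+\log\rho_{y+1})$. Using $\bbE[\rho_1^\lambda]=1$, we get
\[
\bbE\big[g(W_{y+1})\,\big|\,(\omega_z)_{z\le y}\big]\ge g(W_y)+b\,|\bbE[\log\rho_1]| .
\]
Let $T$ be the minimum of $2n$ and of the first $y>n$ such that $W_y\ge h+L$. Then $0\le W_T\le h+2L$, and optional stopping gives
\[
b\,|\bbE[\log\rho_1]|\ \bbE[T-n-1]\le\bbE[g(W_T)]\le e^{\lambda(h+2L)} .
\]
By \eqref{Vsum}, $H<h$ implies $T=2n$. Hence $\bbP[H<h]\le\bbE[T-n-1]/(n-1)$, and \eqref{Htail} follows.
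\end{proof}

\section{Lower bounds on the mixing time}\label{s:lower}

We first prove Proposition \ref{p:lower}. Set $t:=\tmix$ and $\cA:=\{\xi:\ell(\xi)>2n\}$. Lemma \ref{l:equil} gives $\pi(\cA)\ge3/4$, so that
\begin{equation}\label{half}
\bP[\sigma_t\in\cA]\ge1/2\qquad\text{for every initial distribution.}
\end{equation}
We fix $n<x\le y\le2n$ with $V(y)-V(x)=H$, and bound the probability in \eqref{half} from above in three ways. We will use that $n\ge N/16\ge k/8$.

\subsection{Two bounds from the leftmost particle}\label{s:first}
Start from $\xi_{\min}$. To reach $\cA$, the leftmost particle must make at least $2n$ jumps to the right, and these occur at rate at most one. By Markov's inequality and \eqref{half}, $1/2\le t/(2n)$. Hence $t\ge N/16$.

Start now from $\pi(\,\cdot\mid\ell=x)$. As $\pi$ is invariant, the law of $\sigma_s$ is at most $\pi/\pi(\ell=x)$ for all $s$. To reach $\cA$, the leftmost particle must jump from $y$ to $y+1$. The expected number of such jumps up to time $t$ is at most $t\,\pi(\ell=y)/\pi(\ell=x)$. Moving the leftmost particle from $y$ to $x$ is an injection from $\{\ell=y\}$ into $\{\ell=x\}$ which multiplies $\pi$ by $e^H$, so the last ratio is at most $e^{-H}$. Thus $1/2\le te^{-H}$, that is, $t\ge e^H/2$.

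\subsection{The bound from the flow}
Let $\mu:=(V(x)+V(y))/2$, and let $\nu$ be the product measure on $\{0,1\}^{\lint x,y\rint}$ with
\[
\nu\big(\eta(z)=1\big)=\frac1{1+e^{V(z)-\mu}} .
\]
It is a mixture of the measures $\pi_{\lint x,y\rint,m}$, so it is invariant for the exclusion process on $\lint x,y\rint$. Moreover,
\begin{equation}\label{ends}
\nu\big(\eta(x)=0\big)=\nu\big(\eta(y)=1\big)\le e^{-H/2}.
\end{equation}
Let $(\eta_s)$ be the exclusion process on $\lint x,y\rint$ started from $\nu$, independently of the clocks, and set $\eta_s(z):=0$ for $z>y$. Run $(\sigma_s)$ from $\xi_{\min}$ with the same clocks, and consider
\[
D_s:=\sum_{z=x}^N\big(\sigma_s(z)-\eta_s(z)\big)_+ .
\]
By \eqref{contract}, a ring inside $\lint x,y\rint$ does not increase $D$. A ring inside $\lint1,x-1\rint$ or $\lint y+1,N\rint$ leaves it unchanged. Inspecting the two remaining edges, we see that $D$ increases, by one, only in the following cases:
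\begin{itemize}
\item a particle of $\sigma$ jumps from $x-1$ to $x$ while $\eta(x)=0$;
\item a particle of $\sigma$ jumps from $y$ to $y+1$ while $\eta(y)=1$.
\end{itemize}
The clocks have rates at most one and $\eta$ is stationary. By \eqref{ends}, the expected number of increases up to time $t$ is therefore at most $2te^{-H/2}$.

On the other hand, $D_0\le(k-n)_+$ because $x>n$. If $\sigma_t\in\cA$, then all particles are to the right of $y$, so $D_t=k$ and there have been at least $\min(k,n)\ge k/8$ increases. Markov's inequality and \eqref{half} give $1/2\le16\,te^{-H/2}/k$, that is, $t\ge ke^{H/2}/32$. This proves Proposition \ref{p:lower}.\qed

\begin{proof}[Proof of Theorem \ref{t:lower}]
By \eqref{Rmom} and Markov's inequality, $R'\le1/4$ w.h.p. If $\lambda<\infty$, then \eqref{Htail} shows that $e^H\ge(\delta_NN)^{1/\lambda}$ with probability at least $1-C\delta_N$. If $\lambda=\infty$, this inequality just says that $H\ge0$. Neither event depends on $k$, and Proposition \ref{p:lower} concludes the proof.
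\end{proof}

\section{Upper bound on the mixing time}\label{s:upper}

We bound the variance by the cost of arbitrarily long jumps to the right, and then break these jumps into nearest-neighbour steps. For a function $f$ on the configurations with $m$ particles in $I$, set
\[
\cD_{I,m}(f):=\sum_{\substack{x,y\in I\\ x<y}}\ \sum_{\xi:\,\xi(x)=1,\,\xi(y)=0}\pi_{I,m}(\xi)\big(\nabla_{x,y}f(\xi)\big)^2 .
\]

\subsection{A Poincar\'e inequality with long jumps}

\begin{lemma}\label{l:poincare}
For all $I$, $m$ and $f$ we have $\Var_{\pi_{I,m}}(f)\le\cD_{I,m}(f)$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. The variance vanishes if $m\in\{0,|I|\}$, which covers the case $|I|=1$. Otherwise, let $v:=\min I$ and $p:=\pi_{I,m}(\xi(v)=1)$, and let $\pi^1$ and $\pi^0$ be $\pi_{I,m}$ conditioned on $\xi(v)=1$ and on $\xi(v)=0$. Then
\begin{equation}\label{vardec}
\Var_{\pi_{I,m}}(f)=p\,\Var_{\pi^1}(f)+(1-p)\Var_{\pi^0}(f)+p(1-p)\big(\pi^0(f)-\pi^1(f)\big)^2 .
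\end{equation}
On $J:=I\setminus\{v\}$, the measures $\pi^1$ and $\pi^0$ are $\pi_{J,m-1}$ and $\pi_{J,m}$. By induction, the sum of the first two terms in \eqref{vardec} is at most the part of $\cD_{I,m}(f)$ with $x>v$.

By Lemma \ref{l:nested}, we can sample $\xi$ from $\pi^1$, together with a random empty site $Y$ of $\xi$, in such a way that $\xi^{v,Y}$ has law $\pi^0$. So $\pi^0(f)-\pi^1(f)$ is the expectation of $\nabla_{v,Y}f(\xi)$, and Jensen's inequality shows that the last term in \eqref{vardec} is at most
\[
p\sum_\xi\pi^1(\xi)\sum_{y\in J:\,\xi(y)=0}\big(\nabla_{v,y}f(\xi)\big)^2 .
\]
This is the part of $\cD_{I,m}(f)$ with $x=v$.
\end{proof}

\subsection{From long jumps to nearest-neighbour jumps}

\begin{lemma}\label{l:path}
If $\omega_x\ge\alpha$ for all $x$, then $\cD_{\lint1,N\rint,k}(f)\le\alpha^{-1}kR^2\,\cE(f)$ for all $f$.
\end{lemma}

\begin{proof}
Consider a triple $(\xi,x,y)$ with $x<y$, $\xi(x)=1$ and $\xi(y)=0$. Let $x=z_1<\dots<z_r$ be the positions of the particles of $\xi$ in $\lint x,y\rint$, and set $z_{r+1}:=y$. For $j=r,r-1,\dots,1$ in turn, walk the particle at $z_j$ to $z_{j+1}$, one step at a time. Every step is an allowed jump, and the final configuration is $\xi^{x,y}$.

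For each $w\in\lint x,y-1\rint$, this path contains exactly one jump from $w$ to $w+1$. Let $\chi_w=\chi_w(\xi,x,y)$ be the configuration just before it, and let $(a,b):=(z_j,z_{j+1})$, where $z_j\le w<z_{j+1}$. The net effect of the walks already completed is to move a particle from $b$ to $y$. Hence
\begin{equation}\label{energy}
\chi_w=\xi-\mathbf 1_a+\mathbf 1_w-\mathbf 1_b+\mathbf 1_y
\qquad\text{and}\qquad
\pi(\xi)=\pi(\chi_w)\,e^{V(w)-V(a)}\,e^{V(y)-V(b)},
\end{equation}
with $a\le w$ and $b\le y$. These are the two ascents mentioned in the introduction.

Set $R_w:=\sum_{a=1}^we^{V(w)-V(a)}$, so that $R=\sum_{w=1}^NR_w$. Fix $w$ and a configuration $\chi$, and consider the triples $(\xi,x,y)$ with $x\le w<y$ and $\chi_w=\chi$. By \eqref{energy}, the values of $a,b,y$ determine $\xi$, and then $x$ is one of the $k$ occupied sites of $\xi$. Summing over $a\le w$ and $b\le y$ gives
\begin{equation}\label{load}
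\sum_{(\xi,x,y):\ x\le w<y,\ \chi_w=\chi}\pi(\xi)\le k\,R_w\,R\,\pi(\chi).
\end{equation}
The left-hand side vanishes unless $\chi(w)=1$ and $\chi(w+1)=0$.

Now telescope along the path and apply the Cauchy--Schwarz inequality with weights $R_w$:
\[
\big(\nabla_{x,y}f(\xi)\big)^2=\Big(\sum_{w=x}^{y-1}\nabla_{w,w+1}f(\chi_w)\Big)^2\le R\sum_{w=x}^{y-1}\frac{\big(\nabla_{w,w+1}f(\chi_w)\big)^2}{R_w}.
\]
Multiplying by $\pi(\xi)$, summing over all triples and using \eqref{load}, we obtain
\[
\cD_{\lint1,N\rint,k}(f)\le kR^2\sum_{w=1}^{N-1}\ \sum_{\chi:\,\chi(w)=1,\,\chi(w+1)=0}\pi(\chi)\big(\nabla_{w,w+1}f(\chi)\big)^2\le\alpha^{-1}kR^2\,\cE(f).\qedhere
\]
\end{proof}

\subsection{From the spectral gap to the mixing time}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Lemmas \ref{l:poincare} and \ref{l:path} give $\gap\ge\alpha/(kR^2)$. There are at most $N^k$ configurations, and the ratio of the weights of any two of them is at most $e^{kNL}$. Thus $\pi(\xi)\ge N^{-k}e^{-kNL}$ for all $\xi$, and \eqref{L2} yields
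\[
\tmix\le\frac1{\gap}\Big(\log2+\frac k2\log N+\frac{kNL}2\Big)\le\frac{kN(1+L)}{\gap}\le\alpha^{-2}k^2NR^2,
\]
where we used $1+L\le e^L\le\alpha^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Choose $0<u<\min(1,\lambda)$ such that $2/u<2\max(1,1/\lambda)+\varepsilon$. By \eqref{Rmom} and Markov's inequality, $R\le(N\log N)^{1/u}$ w.h.p. On this event, which does not depend on $k$, we have $\alpha^{-2}R^2\le N^{2\max(1,1/\lambda)+\varepsilon}$ for large $N$. Proposition \ref{p:upper} concludes the proof.
\end{proof}

\end{document}
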